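\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def \H {\mathbb{H}}
\def \Z {\mathbb{Z}}
\def \D {\mathbb{D}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Quasi-trees and the signature of positive braids]{Alternating sums of quasi-trees\\ and a counterexample to Feller's conjecture\\ on the signature of positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller conjectured that the absolute value of the signature of a non-trivial positive braid link exceeds half of its first Betti number, and he proved this for braids on at most four strands.

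We show that the conjecture fails on five strands. There is a positive $5$-braid knot of genus $37$ and signature $-36$. For every $n\geq 5$ there are prime positive braid knots of braid index $n$ for which the ratio of the two invariants tends to $11/25$.

The signature is computed from a Goeritz form, and can also be read off from the zeros of the polynomial whose value at $1$ is the alternating sum of quasi-trees of the dessin of the braid.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Rudolph \cite{Rudolph} says that the closure $L$ of a non-trivial positive braid has negative signature $\sig(L)$. Our convention is that the positive trefoil has signature $-2$. The size of the signature is at most the first Betti number $b_1(L)$ of a minimal Seifert surface, which for a knot is twice the genus. Stoimenow \cite{Stoimenow} showed that $-\sig(L)$ tends to infinity with $b_1(L)$. Feller \cite{Feller1} found the first linear lower bound, and he conjectured that
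\begin{equation}\label{eq:conj}
-\sig(L) > \tfrac12\, b_1(L)
\end{equation}
for every positive braid link other than an unlink. The constant $1/2$ is approached by the torus knots $T(p,q)$ as $p$ and $q$ grow.

In \cite{Feller2} Feller proved \eqref{eq:conj} for positive braids on at most four strands, and obtained the constant $1/8$ in general. Baader, Dehornoy and Liechti \cite{BDL} obtained $1/24$ for the larger class of positive links. The best general bound for positive braids that we know of is $-\sig(L)\geq b_1(L)/4$, due to Greene and Liechti \cite{GreeneLiechti}. We know of no earlier example violating \eqref{eq:conj}.

The first purpose of this paper is to disprove the conjecture. We will show that it fails for the closure of $\beta^N$ whenever $N\geq 3$, where
\begin{equation}\label{eq:beta}
\beta=(\sigma_2\sigma_1\sigma_3\sigma_2)^4\,(\sigma_4\sigma_3^2\sigma_4)\,\sigma_2\,(\sigma_4\sigma_3^2\sigma_4)\in B_5 .
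\end{equation}
For odd $N$, repeating three letters of $\beta^N$ gives a knot $K_N$ with
$$b_1(K_N)=25N-1,\qquad -\sig(K_N)=11N+3.$$
Thus $K_3$ has genus $37$ and signature $-36$, and no additive constant can repair \eqref{eq:conj}.

The second purpose is to decide for which numbers of strands the conjecture holds. We will find prime counterexamples of every braid index $n\geq5$. Hence Feller's theorem for four strands cannot be extended any further.

We compute the signature from a Goeritz form, and relate it to a formula of Dasbach, Futer, Kalfagianni, Lin and Stoltzfus \cite{DFKLS}. They express the determinant of a link as the alternating sum of the numbers of spanning quasi-trees of genus $j$ in the dessin of a projection. For dessins with one vertex they identify these numbers with the coefficients of a characteristic polynomial. A similar identity holds for the dessin of a positive braid, and we look at the zeros of the polynomial instead of its value. Each zero in $(0,1)$ lowers $-\sig$ by two, and the total number of zeros is the genus of the dessin. In these terms one needs a dessin of genus larger than $b_1/4$ with nearly all of its zeros in the unit interval. For $\beta^N$ the genus is $7N-2$, and a sum of squares identity puts every zero in $(0,1]$.

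The passage from quasi-trees to the signature is a combination of known tools. The correspondence between quasi-trees and spanning trees of a checkerboard graph is due to Champanerkar, Kofman and Stoltzfus \cite{CKS}. The signature formula is that of Gordon and Litherland \cite{GL}, which was applied to positive braids and links in \cite{Feller2, BDL, GreeneLiechti}. What is new here is the braid \eqref{eq:beta} and its analysis. All computations can be checked by hand.

The paper is organized as follows. Section 2 describes the dessin of a positive braid and its quasi-tree polynomial. Section 3 expresses the signature through the zeros of this polynomial. In Section 4 we locate the zeros for $\beta^N$. Section 5 treats knots on five strands, and Section 6 treats more strands.

\section{The dessin coming from a positive braid}

Let $w$ be a word of length $c$ in the positive generators $\sigma_1,\dots,\sigma_{n-1}$ of $B_n$, in which every generator occurs. We write $\widehat w$ for its closure and use the standard closed braid projection on $S^2$. Seifert's algorithm gives a fiber surface \cite{Stallings}, so that
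$$b_1(\widehat w)=c-n+1.$$

We recall some notions from \cite{DFKLS}. A \emph{dessin} is a graph with a cyclic order of the edges at each vertex. It determines a closed oriented surface, and hence has faces and a genus. The all-$A$ dessin of a projection has a vertex for each circle of the all-$A$ splicing and an edge for each crossing. At a positive crossing the $A$-splicing is the one that respects the orientation. Therefore the all-$A$ dessin $\D=\D(w)$ of our projection has $n$ vertices and $c$ edges. We denote its genus by $g(\D)$.

A spanning sub-dessin $\H\subset\D$ is obtained by deleting edges. Its faces correspond to the circles of the state with $B$-splicings at the edges of $\H$ and $A$-splicings elsewhere. If $\H$ has exactly one face, it is called a \emph{spanning quasi-tree}. A spanning quasi-tree of genus $j$ has $n-1+2j$ edges. Let $s(j,\D)$ be the number of these.

\begin{thm}[\cite{DFKLS}]\label{thm:DFKLS}
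Let $\D$ be the all-$A$ dessin of a connected projection of a link $L$, and let $\D^*$ be its dual. Then
$$\det(L)=\Big|\sum_{j=0}^{g(\D)}(-1)^j s(j,\D)\Big|
\qquad\text{and}\qquad s(j,\D)=s(g(\D)-j,\D^*).$$
\end{thm}

\begin{df}
The \emph{quasi-tree polynomial} of $w$ is
$$Q_w(x)=\sum_{j=0}^{g(\D)}(-1)^j\, s(j,\D)\,x^j .$$
We write $r(w)$ for the number of its zeros in the open interval $(0,1)$, counted with multiplicity, and $r_1(w)$ for its order of vanishing at $x=1$.
\end{df}

Thus $\det(\widehat w)=|Q_w(1)|$. The numbers $s(0,\D)$ and $s(g(\D),\D)$ count the spanning trees of $\D$ and of $\D^*$. Consequently
\begin{equation}\label{eq:degree}
Q_w(0)\neq0,\qquad \deg Q_w=g(\D).
\end{equation}

From now until Section 6 the number of strands is odd, $n=2m+1$. Let $c_o$ and $c_e$ be the numbers of letters of $w$ with odd and with even index.

For $1\leq i\leq n-1$ call the annulus between the $i$-th and the $(i+1)$-st strand position the \emph{$i$-th column}. The letters $\sigma_i$ cut it into as many regions as there are such letters. Columns $0$ and $n$ are the two remaining regions of the projection. We color the regions in the odd columns black, and call column $n$ the \emph{root}.

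The checkerboard graph $\Gamma$ has the $c_o+1$ black regions as vertices, and one edge for each crossing. A letter $\sigma_i$ with $i$ odd gives a \emph{vertical} edge. It joins the regions just before and just after the crossing in column $i$. A letter $\sigma_i$ with $i$ even gives a \emph{horizontal} edge. It joins the regions beside the crossing in columns $i-1$ and $i+1$. The graph $\Gamma$ is connected.

\begin{df}
On the $c_o$-dimensional space of real functions $\phi$ on the black regions that vanish at the root, define the quadratic forms
$$V(\phi)=\sum_{uv\text{ vertical}}(\phi(u)-\phi(v))^2,\qquad
W(\phi)=\sum_{uv\text{ horizontal}}(\phi(u)-\phi(v))^2 .$$
We use the same letters for their matrices in the basis given by the regions.
\end{df}

\begin{lem}\label{lem:pencil}
We have $\det(V-xW)=(-x)^m\,Q_w(x)$.
\end{lem}

\begin{proof}
For $\H\subset\D$ let $T_\H\subset\Gamma$ be the spanning subgraph consisting of the vertical edges not in $\H$ and the horizontal edges in $\H$. These are exactly the crossings at which the state of $\H$ joins two black regions. So the circles of the state bound a regular neighborhood of $T_\H$ in $S^2$. There is just one circle if and only if $T_\H$ is a tree. Hence $\H\mapsto T_\H$ is a bijection from the spanning quasi-trees of $\D$ to the spanning trees of $\Gamma$, as in \cite{CKS}.

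A spanning tree of $\Gamma$ has $c_o$ edges, which is also the total number of vertical edges. So a spanning quasi-tree $\H$ contains equally many vertical and horizontal edges. If $\H$ has genus $j$, then it has $2m+2j$ edges, and thus $T_\H$ has $m+j$ horizontal edges. Now apply the matrix-tree theorem to $\Gamma$, with weight $1$ on the vertical and weight $-x$ on the horizontal edges.
\end{proof}

\section{Zeros of the alternating sum and the signature}

For a real quadratic form we write $n_+$, $n_-$ and $n_0$ for the numbers of positive, negative and zero eigenvalues.

The formula of Gordon and Litherland \cite{GL} can be stated as follows. Give each crossing of a connected projection its checkerboard sign $\eta=\pm1$. The Goeritz matrix is the Laplacian of $\Gamma$ with edge weights $\eta$, with one vertex deleted. The signature of the link is the signature of this matrix, minus the sum of $\eta$ over the crossings at which the oriented splicing joins two white regions.

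In our projection $\eta=-1$ on the vertical edges and $\eta=1$ on the horizontal edges. The oriented splicing joins two white regions exactly at the letters with even index. The Goeritz matrix is therefore $W-V$, and
\begin{equation}\label{eq:GL}
-\sig(\widehat w)=n_+(V-W)-n_-(V-W)+c_e .
\end{equation}

\begin{thm}\label{thm:zeros}
All zeros of $Q_w$ are real and positive. Furthermore:
\begin{enumerate}
\item $g(\D)=\rank W-m$.
\item $n_-(V-W)=m+r(w)$ and $n_0(V-W)=r_1(w)$.
\item $-\sig(\widehat w)=b_1(\widehat w)-2r(w)-r_1(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
Both $V$ and $W$ are positive semidefinite. Since $\Gamma$ is connected, $V+W$ is positive definite. So there is a basis in which $V$ and $W$ are diagonal, with entries $\lambda_i\geq0$ and $\mu_i\geq0$ satisfying $\lambda_i+\mu_i=1$. By Lemma \ref{lem:pencil}, the polynomial $(-x)^mQ_w(x)$ is a positive multiple of $\prod_i(\lambda_i-x\mu_i)$.

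As $Q_w(0)\ne0$, exactly $m$ of the $\lambda_i$ vanish. The zeros of $Q_w$ are the quotients $\lambda_i/\mu_i$ for which both $\lambda_i$ and $\mu_i$ are positive. There are $\rank W-m$ of them, and (1) follows from \eqref{eq:degree}.

The entry $\lambda_i-\mu_i$ of $V-W$ is negative if and only if $\lambda_i=0$ or the corresponding zero lies in $(0,1)$. It vanishes if and only if the corresponding zero is $1$. This proves (2).

Finally, \eqref{eq:GL} and (2) give
$$-\sig(\widehat w)=c_o-2\big(m+r(w)\big)-r_1(w)+c_e .$$
Since $c_o+c_e-2m=b_1(\widehat w)$, this is (3).
\end{proof}

Since $r(w)+r_1(w)\leq\deg Q_w=g(\D)$, we obtain the following bound. For knots it is a case of an inequality of Dasbach and Lowrance \cite{DL}.

\begin{cor}\label{cor:genus}
We have $-\sig(\widehat w)\geq b_1(\widehat w)-2g(\D)$.
\end{cor}

\begin{example}
Let $w=(\sigma_1\sigma_2)^q\in B_3$, whose closure is the torus link $T(3,q)$. Here $V$ is the Laplacian of a $q$-cycle and $W$ is the identity. So the zeros of $Q_w$ are the numbers $2-2\cos(2\pi k/q)$ with $0<k<q$.

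For $q=4$ we get $Q_w(x)=16-20x+8x^2-x^3$, with zeros $2,2,4$. The determinant is $3$, and $-\sig=b_1=6$. For $q=7$ two zeros lie in $(0,1)$, and $-\sig=12-4=8$. These are the familiar values.
\end{example}

\section{Braids with all zeros in the unit interval}

In this section $n=5$ and $m=2$. Put
$$X=\sigma_2\sigma_1\sigma_3\sigma_2,\qquad J=\sigma_4\sigma_3\sigma_3\sigma_4,\qquad\text{so that}\qquad \beta=X^4\,J\,\sigma_2\,J .$$
The word $\beta$ has $25$ letters, of which $12$ have odd index.

\subsection{Two blocks}

The form $V-W$ is a sum with one term for each letter. As we read a word, let $y$ and $z$ be the values of $\phi$ on the current regions of columns $1$ and $3$. The four generators contribute as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
letter & term of $V-W$ & change of the current regions\\ \hline
$\sigma_1$ & $(y-y')^2$ & $y$ is replaced by $y'$\\
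$\sigma_3$ & $(z-z')^2$ & $z$ is replaced by $z'$\\
$\sigma_2$ & $-(y-z)^2$ & none\\
$\sigma_4$ & $-z^2$ & none
\end{tabular}
\end{center}
A variable is \emph{interior} to a block of consecutive letters if its region begins and ends inside the block. Such a variable occurs only in the terms of that block.

\begin{lem}\label{lem:X}
Let $(y_0,z_0)$ and $(y_4,z_4)$ be the current values before and after a block $X^4$. The block has six interior variables. After an invertible change of these, which may involve the other variables, the block contributes
$$\tfrac12\,(y_4-y_0)(z_4-z_0)$$
plus a form in the six new variables with $n_+=n_-=3$.
\end{lem}

\begin{proof}
Let $(y_i,z_i)$ be the current values after $i$ copies of $X$. Put $p_i=y_i+z_i$ and $q_i=y_i-z_i$. The $i$-th copy of $X$ contributes
\begin{multline*}
-q_{i-1}^2+(y_i-y_{i-1})^2+(z_i-z_{i-1})^2-q_i^2\\
=\tfrac12(p_i-p_{i-1})^2-\tfrac12(q_i+q_{i-1})^2 .
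\end{multline*}
For real numbers $u_0,\dots,u_4$ set $\tilde u_i=u_i-u_0-\frac i4(u_4-u_0)$. Then $\tilde u_0=\tilde u_4=0$ and
$$\sum_{i=1}^4(u_i-u_{i-1})^2=\tfrac14(u_4-u_0)^2+\sum_{i=1}^4(\tilde u_i-\tilde u_{i-1})^2 .$$
The last sum is positive definite in $\tilde u_1,\tilde u_2,\tilde u_3$.

Apply this identity to $u_i=p_i$ and to $u_i=(-1)^iq_i$. We obtain a positive definite form in three new variables, a negative definite form in three more, and the remainder
$$\tfrac18(p_4-p_0)^2-\tfrac18(q_4-q_0)^2=\tfrac12(y_4-y_0)(z_4-z_0).\qedhere$$
\end{proof}

\begin{lem}\label{lem:J}
Let $z$ and $z'$ be the current values in column $3$ before and after a block $J$. The block has one interior variable. After a change of this variable, the block contributes $-\tfrac12(z+z')^2$ plus a positive multiple of the square of the new variable.
\end{lem}

\begin{proof}
If $\zeta$ is the interior variable, the contribution is
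$$-z^2+(z-\zeta)^2+(\zeta-z')^2-z'^2=2\Big(\zeta-\frac{z+z'}2\Big)^2-\tfrac12(z+z')^2.\qedhere$$
\end{proof}

\subsection{The powers of $\beta$}

For $N\geq1$ let $\nu=1$ if $N$ is odd, and $\nu=2$ if $N$ is even.

\begin{thm}\label{thm:beta}
The dessin of $\beta^N$ has genus $7N-2$. All zeros of $Q_{\beta^N}$ lie in $(0,1]$, and the zero at $1$ has multiplicity $\nu$.
\end{thm}

\begin{proof}
We index the copies of $\beta$ by $t\in\Z/N\Z$. Along the $t$-th copy we name the current values $(y,z)$ as follows:
$$(a_t,b_t)\xrightarrow{\ X^4\ }(a_{t+1},c_t)\xrightarrow{\ J\ }(a_{t+1},d_t)\xrightarrow{\ \sigma_2\ }(a_{t+1},d_t)\xrightarrow{\ J\ }(a_{t+1},b_{t+1}).$$
These are $4N$ variables. The other $8N$ variables are interior to the blocks $X^4$ and $J$.

We first compute the genus. The form $W$ vanishes at $\phi$ if and only if $z=0$ at every letter $\sigma_4$ and $y=z$ at every letter $\sigma_2$. This forces $b_t=c_t=d_t=0$, and then $a_t=0$. It imposes the three conditions $y_i=z_i$ on the six interior variables of each $X^4$, and no condition on the interior variable of a $J$. So the kernel of $W$ has dimension $5N$, and $\rank W=7N$. By Theorem \ref{thm:zeros}(1) the genus is $7N-2$.

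Next, by Lemmas \ref{lem:X} and \ref{lem:J}, the form $V-W$ is equivalent to the direct sum of a non-degenerate form with $n_+=5N$ and $n_-=3N$ and the form
\begin{multline*}
R=\sum_t\Big[\tfrac12(a_{t+1}-a_t)(c_t-b_t)-\tfrac12(c_t+d_t)^2\\
-(a_{t+1}-d_t)^2-\tfrac12(d_t+b_{t+1})^2\Big].
\end{multline*}
We claim that $R$ is negative semidefinite with nullity $\nu$. Keep the variables $d_t$, and replace the $a_t,b_t,c_t$ by
$$h_t=a_{t+1}-d_t,\qquad \alpha_t=b_t+d_{t-1},\qquad \gamma_t=c_t+d_t .$$
Use the abbreviations
$$e_t=d_t-d_{t-1},\qquad k_t=h_t-h_{t-1},\qquad l_t=\gamma_t-\alpha_t .$$
Then $a_{t+1}-a_t=k_t+e_t$ and $c_t-b_t=l_t-e_t$. Therefore
$$R=\sum_t\Big[\tfrac12(k_t+e_t)(l_t-e_t)-\tfrac12(\alpha_t^2+\gamma_t^2)-h_t^2\Big].$$
We substitute the identities
$$\tfrac12(\alpha_t^2+\gamma_t^2)=\tfrac14\big(l_t^2+(\alpha_t+\gamma_t)^2\big),\qquad
\sum_t h_t^2=\tfrac14\sum_t\big(k_t^2+(h_t+h_{t-1})^2\big),$$
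and then use
$$\tfrac12(k+e)(l-e)-\tfrac14k^2-\tfrac14l^2=-\tfrac14\big((k-l+e)^2+e^2\big).$$
The result is
\begin{equation}\label{eq:squares}
R=-\frac14\sum_t\Big[e_t^2+(h_t+h_{t-1})^2+(\alpha_t+\gamma_t)^2+(k_t-l_t+e_t)^2\Big].
\end{equation}
So $R\leq0$, and the kernel of $R$ is the common zero set of these squares.

The equations $e_t=0$ say that $d_t$ is constant, which leaves one parameter. The equations $h_t=-h_{t-1}$ leave one parameter if $N$ is even, and none if $N$ is odd. The remaining equations then determine $\alpha_t=-k_t/2$ and $\gamma_t=k_t/2$. This proves the claim.

It follows that
$$n_-(V-W)=3N+(4N-\nu)=7N-\nu,\qquad n_0(V-W)=\nu .$$
By Theorem \ref{thm:zeros}(2) we have $r(\beta^N)=7N-2-\nu$ and $r_1(\beta^N)=\nu$. This accounts for all $7N-2$ zeros.
\end{proof}

Theorem \ref{thm:zeros}(3) now gives the signature.

\begin{cor}\label{cor:links}
The closure $L_N$ of $\beta^N$ satisfies
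$$b_1(L_N)=25N-4,\qquad -\sig(L_N)=11N+\nu .$$
In particular, $-\sig(L_N)<\frac12b_1(L_N)$ for all $N\geq3$.
\end{cor}

\begin{example}
The link $L_3$ has $b_1=71$ and signature $-34$.
\end{example}

\section{Knots on five strands}

The following fact is standard.

\begin{lem}\label{lem:letter}
Inserting one letter into a braid word changes the signature of the closure by at most one.
\end{lem}

\begin{proof}
One band is added to the Seifert surface of the closed braid, which may be disconnected. If the band joins two components of the surface, the Seifert form does not change. Otherwise the symmetrized Seifert matrix gains one row and one column.
\end{proof}

Let $\beta'$ be obtained from $\beta$ by repeating its first $\sigma_1$, its first $\sigma_3$ and its first $\sigma_4$:
$$\beta'=(\sigma_2\sigma_1^2\sigma_3^2\sigma_2)\,X^3\,(\sigma_4^2\sigma_3^2\sigma_4)\,\sigma_2\,J .$$
For odd $N\geq1$ let $K_N$ be the closure of the positive word $\beta'\beta^{N-1}$.

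\begin{thm}\label{thm:knots}
The link $K_N$ is a knot, and
$$b_1(K_N)=25N-1,\qquad -\sig(K_N)=11N+3 .$$
In particular, $-\sig(K_N)<\frac12b_1(K_N)$ for all odd $N\geq3$, and the quotient $-\sig(K_N)/b_1(K_N)$ tends to $11/25$.
\end{thm}

\begin{proof}
Label the strands by their positions at the beginning of the word. The braids $X^4$ and $J$ are pure. So $\beta^N$ induces the transposition $(2\,3)$, and the components of $L_N$ consist of the strands $\{1\}$, $\{2,3\}$, $\{4\}$ and $\{5\}$.

The first $\sigma_1$ of $\beta^N$ is a crossing of the strands $1$ and $3$. The first $\sigma_3$ is a crossing of the strands $2$ and $4$, and the first $\sigma_4$ is a crossing of the strands $4$ and $5$. Repeating a crossing between two different components merges them. Hence $K_N$ is a knot. Its word has $25N+3$ letters, so $b_1(K_N)=25N-1$.

By Corollary \ref{cor:links} and Lemma \ref{lem:letter} we have $-\sig(K_N)\leq 11N+4$. The signature of a knot is even, and $11N+4$ is odd. Thus $-\sig(K_N)\leq 11N+3$.

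For the opposite inequality we use the dessin. Repeating a letter of even index repeats a term of $W$. Repeating a letter of odd index creates a variable that does not occur in $W$. Neither operation changes the rank of $W$. By Theorem \ref{thm:zeros}(1), the dessin of $\beta'\beta^{N-1}$ still has genus $7N-2$. Corollary \ref{cor:genus} gives
$$-\sig(K_N)\geq 25N-1-2(7N-2)=11N+3.\qedhere$$
\end{proof}

\begin{example}
The knot $K_3$ is the closure of a positive $5$-braid with $78$ crossings. It has genus $37$ and signature $-36$. We do not claim that it is the smallest counterexample.
\end{example}

The \emph{dessin-genus}, or Turaev genus, of a knot is the least genus of the all-$A$ dessin of any of its projections.

\begin{cor}
The dessin-genus of $K_N$ is $7N-2$.
\end{cor}

\begin{proof}
The proof of Theorem \ref{thm:knots} exhibits a dessin of this genus. Dasbach and Lowrance \cite{DL} showed that the dessin-genus of a knot $K$ is at least $\frac12|s(K)+\sig(K)|$, where $s(K)$ is the Rasmussen invariant. For a positive knot $s(K)$ is twice the genus \cite{Rasmussen}. For $K_N$ the lower bound is therefore $\frac12\big((25N-1)-(11N+3)\big)=7N-2$.
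\end{proof}

\section{More strands}

In this section $n$ may be even or odd. We regard $\beta$ as a word in $B_n$ for every $n\geq5$.

\begin{thm}\label{thm:strands}
Let $n\geq5$, let $N\geq2$ be even, and let $K_{n,N}$ be the closure of
$$\beta^N(\sigma_1\sigma_2\cdots\sigma_{n-1})^{n+1}\in B_n .$$
Then $K_{n,N}$ is a prime knot of braid index $n$, and
$$b_1(K_{n,N})=25N+n^2-n,\qquad \big|-\sig(K_{n,N})-(11N+2)\big|\leq n^2-1 .$$
In particular, $-\sig(K_{n,N})<\frac12b_1(K_{n,N})$ as soon as $3N>n^2+n+2$. For fixed $n$ the quotient $-\sig(K_{n,N})/b_1(K_{n,N})$ tends to $11/25$.
\end{thm}

\begin{proof}
Since $N$ is even, $\beta^N$ is pure. The second factor induces an $n$-cycle, so the closure is a knot. The word has $25N+n^2-1$ letters, which gives $b_1$.

The closure of $\beta^N$ in $B_n$ is the split union of $L_N$ with $n-5$ unknots. By Corollary \ref{cor:links} its signature is $-(11N+2)$. The estimate follows by applying Lemma \ref{lem:letter} to each of the other $n^2-1$ letters.

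Franks and Williams \cite{FW} proved that the closure of a positive $n$-braid containing the full twist $(\sigma_1\cdots\sigma_{n-1})^n$ has braid index $n$. This applies to our word.

Cromwell \cite{Cromwell} proved that a non-trivial positive braid knot is prime if its positive braid projection is prime, that is, if no two regions have two edges in common. A region in column $1$ or $n-1$ has only one edge in common with column $0$ or $n$, respectively. For $1\le i\le n-2$, two regions in the columns $i$ and $i+1$ can have two edges in common only if the letters $\sigma_i$ and $\sigma_{i+1}$ occur in the cyclic order $\sigma_i^a\sigma_{i+1}^b$. The factor $(\sigma_1\cdots\sigma_{n-1})^{n+1}$ rules this out. So $K_{n,N}$ is prime.
\end{proof}

Together with Feller's theorem \cite{Feller2} that \eqref{eq:conj} holds on at most four strands, this decides the conjecture for each number of strands.

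\begin{cor}
The inequality \eqref{eq:conj} holds for all closures of positive $n$-braids other than unlinks if and only if $n\leq4$. For each $n\geq5$ the difference $\frac12b_1(K)+\sig(K)$ is unbounded above on the prime knots $K$ that are closures of positive $n$-braids.
\end{cor}

\begin{remark}
Let $\kappa$ be the infimum of $-\sig(L)/b_1(L)$ over all positive braid links other than unlinks. The conjecture would have given $\kappa=1/2$. By \cite{GreeneLiechti} and Theorem \ref{thm:knots},
$$\frac14\leq\kappa\leq\frac{11}{25}.$$
The upper bound also applies to the corresponding constant for positive links, which was studied in \cite{BDL}. We do not know the exact value of either constant.
\end{remark}

\begin{thebibliography}{DFKLS}

\bibitem[BDL]{BDL} S. Baader, P. Dehornoy and L. Liechti, \emph{Signature and concordance of positive knots}, Bull. Lond. Math. Soc. \textbf{50} (2018).

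\bibitem[CKS]{CKS} A. Champanerkar, I. Kofman and N. Stoltzfus, \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol. \textbf{7} (2007).

\bibitem[Cr]{Cromwell} P. R. Cromwell, \emph{Positive braids are visually prime}, Proc. London Math. Soc. (3) \textbf{67} (1993).

\bibitem[DFKLS]{DFKLS} O. T. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin and N. W. Stoltzfus, \emph{Alternating sum formulae for the determinant and other link invariants}, J. Knot Theory Ramifications \textbf{19} (2010); arXiv:math/0611025.

\bibitem[DL]{DL} O. T. Dasbach and A. M. Lowrance, \emph{Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem[Fe1]{Feller1} P. Feller, \emph{The signature of positive braids is linearly bounded by their first Betti number}, Internat. J. Math. \textbf{26} (2015).

\bibitem[Fe2]{Feller2} P. Feller, \emph{A sharp signature bound for positive four-braids}, Q. J. Math. \textbf{69} (2018).

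\bibitem[FW]{FW} J. Franks and R. F. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987).

\bibitem[GoL]{GL} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978).

\bibitem[GrL]{GreeneLiechti} J. E. Greene and L. Liechti, \emph{On the signature of a positive braid}, Ann. H. Lebesgue \textbf{7} (2024).

\bibitem[Ra]{Rasmussen} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010).

\bibitem[Ru]{Rudolph} L. Rudolph, \emph{Nontrivial positive braids have positive signature}, Topology \textbf{21} (1982).

\bibitem[Sta]{Stallings} J. R. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978.

\bibitem[Sto]{Stoimenow} A. Stoimenow, \emph{Bennequin's inequality and the positivity of the signature}, Trans. Amer. Math. Soc. \textbf{360} (2008).

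\end{thebibliography}

\end{document}
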